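\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\slot}[2]{\langle #1,#2\rangle}
\newcommand{\Dom}{\textsc{Domination}}

\title{$k$-Domination and total $k$-domination\\ on unit interval graphs are NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each fixed $k$, the $k$-domination and total $k$-domination problems can be solved in polynomial time on interval graphs. In all known algorithms the degree of the polynomial grows with $k$, even on unit interval graphs, and the complexity of the two problems has remained open when $k$ is part of the input. We prove that on unit interval graphs both are NP-complete and W[2]-hard when parameterized by $k$, and that the known exponent $O(k)$ is optimal under the Exponential Time Hypothesis. More generally, if the vertices outside the solution need $k$ neighbours in it and the vertices inside need $k+d$, then the problem is polynomial for $d=-1$ and NP-complete for every other fixed $d$. We also prove that bounded-degree vertex deletion is NP-complete on unit interval graphs.
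\end{abstract}

\section{Introduction}

A set $D$ of vertices of a graph is \emph{$k$-dominating} if every vertex outside $D$ has at least $k$ neighbours in $D$. It is \emph{total $k$-dominating} if the same holds for every vertex of the graph, and \emph{$k$-tuple dominating} if every closed neighbourhood contains at least $k$ vertices of $D$. The three notions are due to Fink and Jacobson~\cite{FJ}, Kulli~\cite{Kulli}, and Harary and Haynes~\cite{HH}, respectively. In each case the problem is to find a smallest such set. The first two problems are NP-hard on split graphs for every fixed $k$~\cite{LanChang,Pradhan}.

An \emph{interval graph} is the intersection graph of a finite family of closed real intervals, and it is a \emph{unit interval graph} if the intervals can be taken of equal length. On interval graphs, $k$-tuple domination is polynomial for arbitrary $k$, by a theorem of Liao and Chang~\cite{LiaoChang} on strongly chordal graphs. The other two problems have resisted such an algorithm. Work of Kang, Kwon, Str{\o}mme and Telle~\cite{KKST}, building on~\cite{BV,BTV}, solves them on interval graphs in time $O(|V|^{6k+4})$. Chiarelli, Hartinger, Leoni, Lopez Pujato and Milani\v{c}~\cite{CHLLM} lowered this to $O(|V|^{3k})$ on unit interval graphs, and Soulignac~\cite{Soulignac} obtained $O(|E|)$ for total $2$-domination on the same class. These results leave open whether $k$ can be removed from the exponent. To our knowledge, neither a fixed-parameter algorithm nor a hardness result was known for either problem, even on general interval graphs.

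We settle the question for both problems and both classes. The two problems are NP-complete on unit interval graphs, they are W[2]-hard with parameter $k$, and the exponents in~\cite{KKST,CHLLM} are optimal up to a constant factor under the Exponential Time Hypothesis (ETH). The same hardness results follow for vector domination and total vector domination~\cite{CMV}, in which each vertex has its own demand. Our theorem also shows that $k$-tuple domination is an isolated tractable case: raising or lowering by any constant the demand of the vertices inside the solution makes the problem hard.

Section~\ref{s:redu} states the main theorem and gives the two reductions that prove it. Section~\ref{s:bdd} adapts the first of them to bounded-degree vertex deletion.

\subsection{Preliminaries}

Graphs are finite and simple, $N[v]$ is the closed neighbourhood of $v$, and $[n]=\{1,\dots,n\}$. When a set $D$ is under discussion, we call its vertices \emph{chosen}.

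Let $d\in\mathbb Z\cup\{-\infty\}$. A set $D$ is \emph{$(k,d)$-dominating} if every vertex outside $D$ has at least $k$ chosen neighbours and every vertex of $D$ has at least $k+d$ chosen neighbours. The problem $\Dom_d$ receives a graph $G$ and positive integers $k$ and $b$, and asks whether $G$ has a $(k,d)$-dominating set of size at most $b$. Thus $d=-\infty$, $d=-1$ and $d=0$ give $k$-domination, $k$-tuple domination and total $k$-domination.

An instance of \textsc{Hitting Set} consists of non-empty sets $F_1,\dots,F_q\subseteq[n]$ and an integer $m\in[n]$. It is \emph{positive} if some $H\subseteq[n]$ with $|H|\le m$ meets every $F_j$, in which case we may take $|H|=m$. This problem is NP-complete and W[2]-hard with parameter $m$. Unless ETH fails, it cannot be solved in time $f(m)(n+q)^{o(m)}$ for any computable $f$; see~\cite{CHKX} and~\cite[Chapters 13 and 14]{Cygan}.

By a theorem of Roberts~\cite{Roberts}, a family of intervals none of which properly contains another defines a unit interval graph. We use this in the following form. Let $\rho\colon\mathbb Z\to\mathbb Z$ be non-decreasing, with $\rho(s)\ge s$ for all $s$. Distribute finitely many vertices into \emph{cells} indexed by the integers, and join distinct vertices in cells $s\le s'$ exactly when $s'\le\rho(s)$. The result is a unit interval graph. Indeed, number the vertices in the order of their cells, and represent the $h$-th vertex, lying in cell $s$, by $[s-\frac12+h\eta,\ \rho(s)+h\eta]$ for a small $\eta>0$. These intervals have the required intersections, and both endpoints increase with $h$.

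\section{Our reductions}\label{s:redu}

Our main result is the following classification.

\begin{theorem}\label{thm:main}
Fix $d\in\mathbb Z\cup\{-\infty\}$ and restrict $\Dom_d$ to unit interval graphs. If $d=-1$, the problem is solvable in polynomial time. For every other $d$, the problem
\begin{enumerate}
\item is NP-complete;
\item is W[2]-hard when parameterized by $k$; and
\item cannot be solved in time $f(k)\,|V(G)|^{o(k)}$ for any computable $f$, unless ETH fails.
\end{enumerate}
In particular, these three statements hold for $k$-domination and for total $k$-domination.
\end{theorem}

The case $d=-1$ is the result of Liao and Chang~\cite{LiaoChang}, and membership in NP is clear. For the remaining statements, it suffices to reduce \textsc{Hitting Set} to $\Dom_d$ in polynomial time with $k=O(m)$. We give one reduction for $d\le-2$ and another for $d\ge0$.

In both, the chosen vertices form a nearly periodic pattern along the line. The pattern records $m$ elements of $[n]$, and successive regions of the line test these elements against successive sets. This layout, in which intervals of bounded length pass a choice through one region per constraint, was used for \textsc{MaxCut} by de Figueiredo, de Melo, Oliveira and Silva~\cite{FMOS}. Zhou, Ran, Zhao, Tu and Zhang~\cite{ZRZTZ} also transmit information by counting chosen vertices in overlapping windows, in their hardness proof for partial multicover by unit intervals. That problem has arbitrary demands, only some of which must be met. Here every vertex must be satisfied and the demand is uniform, so the tests have to come from the different treatment of chosen and unchosen vertices.

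\subsection{Repeating the sets}

Fix an instance of \textsc{Hitting Set}. For a multiple $R$ of $q$, let $S_1,\dots,S_R$ be the list $F_1,\dots,F_q$ repeated $R/q$ times. The elements recorded by a solution may change along the line, but only a bounded number of times, so some copy of the list is tested without any change. This use of repetition goes back to Lokshtanov, Marx and Saurabh~\cite{LMS}.

\begin{lemma}\label{lem:repeat}
Let $R=q(m(n+1)+1)$, and let $y^1,\dots,y^R$ be integer vectors with coordinates indexed by $0,\dots,n$. Suppose that $y^1\le\dots\le y^R$ coordinatewise and that, for each $r\in[R]$,
\begin{itemize}
\item $0\le y^r_0\le y^r_1\le\dots\le y^r_n\le m$; and
\item $y^r_i>y^r_{i-1}$ for some $i\in S_r$.
\end{itemize}
Then the instance is positive.
\end{lemma}

\begin{proof}
The sum of the coordinates lies between $0$ and $m(n+1)$, so the vector changes at most $m(n+1)$ times. Hence it equals a single vector $y$ throughout one of the $m(n+1)+1$ copies of the list. The set $\{i\in[n]: y_i>y_{i-1}\}$ has at most $m$ elements and meets every $F_j$.
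\end{proof}

\subsection{Reduction graph for $k$-domination}

Let $d\le-2$, possibly $d=-\infty$. Put $k=m+1$ and take $R$ as in Lemma~\ref{lem:repeat}. We introduce \emph{element tracks} $u_0,\dots,u_n$ and \emph{set tracks} $w_1,\dots,w_{R+1}$, and denote their total number by $L$. Element tracks are \emph{active} at even times, and set tracks are active at odd times.

Informally, choosing a vertex of one track at each of its active times dominates every vertex once. A solution follows $m$ element tracks, and obtains the last unit of domination by following $w_1$, then $w_2$, and so on up to $w_{R+1}$. It can step from $w_r$ to $w_{r+1}$ at no cost only across a chosen vertex that represents an element of $S_r$.

A \emph{shuffle} is a linear order of all the tracks in which the tracks of each kind appear in the order of their indices. We regard it as a bijection from the tracks to $[L]$. Choose an even integer $T>0$ and shuffles $\pi_t$, $t\in\mathbb Z$, that are constant for $t\le0$ and for $t\ge T$ and satisfy the following conditions.
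\begin{enumerate}
\item[(S1)] Either $\pi_{t+1}=\pi_t$, or $\pi_{t+1}$ arises from $\pi_t$ by exchanging two consecutive tracks, of which the earlier is active at time $t$ and the later is not.
\item[(S2)] The track $w_1$ is first in $\pi_0$, and $w_{R+1}$ is last in $\pi_T$.
\item[(S3)] For every $r\in[R]$ and $i\in S_r$ there is an even \emph{test time} $\tau=\tau(r,i)$, with $0<\tau<T$, such that $\pi_\tau=\pi_{\tau+1}$ and $w_r,u_i,w_{r+1}$ are consecutive in $\pi_\tau$. The test times are distinct, and $\tau(r,i)<\tau(r',i')$ whenever $r<r'$.
\end{enumerate}
Any shuffle can be turned into any other by at most $(n+1)(R+1)$ exchanges of consecutive tracks of different kinds. Each such exchange is permitted by (S1) after waiting at most one step. Visiting the required shuffles one after another therefore gives, in polynomial time, a suitable sequence with $T=O(n^2R^2)$.

The \emph{slot} of a track $\lambda$ at time $t$ is the integer $\slot t\lambda=tL+\pi_t(\lambda)$. Every integer is a slot in exactly one way. Define
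\[
\rho(\slot t\lambda)=
\begin{cases}
\slot{t+1}\lambda-1 & \text{if $\lambda$ is active at time $t$,}\\
\slot{t+1}\lambda & \text{otherwise.}
\end{cases}
\]
By (S1), only an active track can move forward and only an inactive one can move backward, in each case by one place. Thus $\rho(s)\in\{s+L-1,s+L\}$ for all $s$, and $\rho$ is non-decreasing. We say that slots $s\le s'$ \emph{see} each other if $s'\le\rho(s)$.

For $0\le t\le T$, the cell of each slot $\slot t\lambda$ receives $k$ vertices, with these exceptions:
\begin{itemize}
\item at each test time $\tau=\tau(r,i)$, the cell $\slot\tau{w_r}$ is empty and the cell $\slot\tau{u_i}$ has one vertex;
\item the last cell, $\slot T{w_{R+1}}$, is empty.
\end{itemize}
All other cells are empty. Two vertices are adjacent when their slots see each other. This defines a unit interval graph $G_1$ of polynomial size. The budget is
\[
b_1=\frac{kT}{2}+m=k\Bigl(\frac T2+1\Bigr)-1.
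\]

When $\lambda$ is inactive at time $t$, let $J(t,\lambda)$ be the \emph{window} of slots $s$ with $\slot{t-1}\lambda<s\le\slot{t+1}\lambda$. Different windows of one track are disjoint. The next lemma contains all that we need about adjacency.

\begin{lemma}\label{lem:see}
The following statements hold.
\begin{enumerate}
\item If $\lambda$ is active at time $t$, then $\slot t\lambda$ sees every slot $s$ with $\slot{t-1}\lambda\le s<\slot{t+1}\lambda$.
\item If $\lambda$ is inactive at time $t$, then $\slot t\lambda$ sees only slots of $J(t,\lambda)$.
\item If $\tau=\tau(r,i)$, then $\slot\tau{u_i}$ sees only slots of $J(\tau,w_r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, $\rho(\slot{t-1}\lambda)=\slot t\lambda$ and $\rho(\slot t\lambda)=\slot{t+1}\lambda-1$. In the second, $\rho(\slot{t-1}\lambda)<\slot t\lambda$ and $\rho(\slot t\lambda)=\slot{t+1}\lambda$. In the third, (S3) gives
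\[
\rho(\slot{\tau-1}{w_r})<\slot\tau{w_r}<\slot\tau{u_i}
\quad\text{and}\quad
\rho(\slot\tau{u_i})=\slot{\tau+1}{u_i}-1=\slot{\tau+1}{w_r}.
\]
Each statement now follows from the monotonicity of $\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: The case $d\le-2$}

We first turn a hitting set into a solution.

\begin{lemma}\label{lem:yes1}
If the instance is positive, then $G_1$ has a $(k,d)$-dominating set of size $b_1$.
\end{lemma}

\begin{proof}
Let $H$ be a hitting set of size $m$. For each $r\in[R]$, pick $i_r\in H\cap S_r$ and put $\tau_r=\tau(r,i_r)$. For odd $t$, let $r(t)=1+|\{r:\tau_r<t\}|$. Choose
\begin{itemize}
\item one vertex of the cell $\slot t{u_i}$, for each $i\in H$ and each $t\in\{0,2,\dots,T\}$; and
\item one vertex of the cell $\slot t{w_{r(t)}}$, for each $t\in\{1,3,\dots,T-1\}$.
\end{itemize}
These cells are non-empty, and we have chosen $m(T/2+1)+T/2=b_1$ vertices.

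Fix $i\in H$. The ranges of slots that Lemma~\ref{lem:see}(1) gives for $u_i$ and $t=0,2,\dots,T$ cover all non-empty cells. Hence every closed neighbourhood contains $m$ chosen vertices of the first kind. In particular, each chosen vertex has at least $m-1=k-2\ge k+d$ chosen neighbours.

Now consider the ranges given by Lemma~\ref{lem:see}(1) for the vertices of the second kind. By (S2), the first range begins at the first cell $\slot0{w_1}$, and the last one ends just before the empty last cell $\slot T{w_{R+1}}$. Consecutive ranges abut, except at the times $\tau_r$, where they omit exactly the slots $\slot{\tau_r}{w_r}$ and $\slot{\tau_r}{u_{i_r}}$. The former has an empty cell, and the only vertex in the cell of the latter is chosen. So every unchosen vertex also has a chosen neighbour of the second kind, and has at least $m+1=k$ chosen neighbours in all.
\end{proof}

For the converse, note that a $(k,d)$-dominating set is $k$-dominating. The budget is one short of what the windows of a set track demand, and this forces a successful test for each set.

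\begin{lemma}\label{lem:no1}
If $G_1$ has a $k$-dominating set of size at most $b_1$, then the instance is positive.
\end{lemma}

\begin{proof}
Let $D$ be such a set. If $\lambda$ is inactive at time $t$ and the cell $\slot t\lambda$ has $k$ vertices, then
\begin{equation}\label{eq:window}
J(t,\lambda)\text{ contains at least $k$ chosen vertices.}
\end{equation}
Indeed, either the whole cell is chosen, or it has an unchosen vertex and Lemma~\ref{lem:see}(2) applies.

For $0\le i\le n$ and $t\in\{0,2,\dots,T\}$, let $y_i(t)$ be the number of chosen vertices in slots up to and including $\slot t{u_i}$, minus $kt/2$. The cells of element tracks at the odd times $1,\dots,T-1$ have $k$ vertices, so~\eqref{eq:window} gives $y_i(t+2)\ge y_i(t)$. Also $y_i(0)\ge0$ and $y_i(T)\le b_1-kT/2=m$. Consequently
\[
0\le y_0(t)\le y_1(t)\le\dots\le y_n(t)\le m.
\]

Fix $r\in[R]$. The $T/2+1$ windows $J(t,w_r)$ with $t\in\{0,2,\dots,T\}$ are disjoint, and $|D|<k(T/2+1)$. Hence one of them, say $J(t_r,w_r)$, has fewer than $k$ chosen vertices. By~\eqref{eq:window}, we must have $t_r=\tau(r,i)$ for some $i\in S_r$. By Lemma~\ref{lem:see}(3), the vertex in the cell $\slot{t_r}{u_i}$ has fewer than $k$ chosen neighbours, so it is itself chosen. Therefore $y_i(t_r)>y_{i-1}(t_r)$.

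Since $t_1<\dots<t_R$ by (S3), Lemma~\ref{lem:repeat} applies to the vectors $y^r=(y_0(t_r),\dots,y_n(t_r))$.
\end{proof}

As $k=m+1$, Lemmas~\ref{lem:yes1} and~\ref{lem:no1} prove Theorem~\ref{thm:main} for $d\le-2$.

\subsection{Reduction graph for total $k$-domination}

Now fix $d\ge0$ and put $a=d+1$; total $k$-domination is the case $a=1$. A chosen vertex needs $k+a$ chosen vertices in its closed neighbourhood, so being chosen no longer excuses a vertex from its demand. We base the tests on parity instead.

The vertices will be arranged in layers and columns. Wherever a solution wastes nothing, two consecutive layers contain exactly $k$ chosen vertices, and these are spread evenly between the two layers in each column of ordinary size. We take $k$ odd, which leaves one vertex over. That vertex has to lie in an occupied column that has been enlarged, and we enlarge the columns of the set being tested.

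By adding elements that belong to no set, we may assume that $n\ge2m+2$. Let
\begin{gather*}
N=n+1,\qquad k=2a(m+1)+1,\qquad R=8qN^2(a+1),\\
P=8N+12,\qquad z_r=r(2P+3)\ \ (0\le r\le R),\qquad T=z_R+P.
\end{gather*}
We will use the inequality $k+a\le N(a+1)$, which follows from $N\ge2m+3$.

For each \emph{layer} $t\in\{0,\dots,T\}$ and \emph{column} $p\in\{0,\dots,n\}$, there is a \emph{block} $B_j$ with index $j=tN+p$. It consists of a \emph{guard} vertex $g_j$ and a cell $C_j$. The sizes of the cells are determined by $2R+1$ successive \emph{phases}:
\begin{itemize}
\item for $0\le r\le R$, phase $2r$ starts at layer $z_r$ and has column set $\{0\}$;
\item for $1\le r\le R$, phase $2r-1$ starts at layer $z_{r-1}+P+1$ and has column set $S_r$.
\end{itemize}
A phase starting at layer $z$ \emph{marks} the layers $z,z+2,\dots,z+P$. The cell $C_{tN+p}$ has $a+1$ vertices if $t$ is marked by a phase whose column set contains $p$. Every other cell has $a$ vertices.

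Place the vertices of $C_j$ at the point $j$, and place $g_j$ at $j-\frac12+j\varepsilon$, where $\varepsilon=1/(2(T+1)N)$. Join two vertices when their distance is at most $N$. The resulting graph $G_2$ is a unit interval graph of polynomial size, and each layer is a clique. Ignoring indices that are out of range, we have
\begin{align}
N[g_j]&=(B_{j-N}\cup\dots\cup B_{j+N-1})\setminus\{g_{j-N}\},\label{eq:guard}\\
N[v]&=(B_{j-N}\cup\dots\cup B_{j+N})\setminus\{g_{j-N}\}\qquad(v\in C_j).\label{eq:cell}
\end{align}
The budget is
\[
b_2=\frac{k(T+1)+R+1}{2}+2N(a+1)+2.
\]
It is an integer, since $k$ is odd and $T$ and $R$ are even.

\subsection{Proof of Theorem~\ref{thm:main}: The case $d\ge0$}

\begin{lemma}\label{lem:yes2}
If the instance is positive, then $G_2$ has a $(k,d)$-dominating set of size at most $b_2$.
\end{lemma}

\begin{proof}
Let $H$ be a hitting set of size $m$, and pick $i_r\in H\cap S_r$ for each $r$. Choose $a$ \emph{regular} vertices from each cell in the columns of $H\cup\{0\}$. In each marked layer choose one \emph{extra} vertex, from the cell in column $0$ during an even phase and from the cell in column $i_r$ during phase $2r-1$. There are $(2R+1)(P/2+1)=(T+R)/2+1$ marked layers, so the number of vertices chosen so far is
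\[
\frac{(k-1)(T+1)}2+\frac{T+R}2+1=\frac{k(T+1)+R+1}2.
\]
Finally, choose all remaining vertices of layers $0$ and $T$. Each of these layers has $N(a+1)+1$ vertices, so the total is at most $b_2$. Since both layers are cliques with at least $k+a$ vertices, their vertices are satisfied.

The block indices of consecutive extra vertices differ by $2N$ within a phase, by $N+i_r$ on entering phase $2r-1$, and by $2N-i_r$ on leaving it. The first index is $0$ and the last is $TN$. Hence any $2N$ consecutive cells contain an extra vertex. They also contain $2a(m+1)=k-1$ regular vertices. By~\eqref{eq:guard} and~\eqref{eq:cell}, every vertex in layers $1,\dots,T-1$ thus has at least $k$ chosen vertices in its closed neighbourhood.

A chosen vertex in these layers belongs to a cell $C_j$ in a column of $H\cup\{0\}$. Its closed neighbourhood contains the $2N$ cells $C_{j-N},\dots,C_{j+N-1}$ and also $C_{j+N}$, which has $a$ further regular vertices. It therefore contains at least $k+a$ chosen vertices, as required.
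\end{proof}

For the converse, fix any $(k,d)$-dominating set $D$ of $G_2$ and let $x_j=|D\cap B_j|$. For $0\le j<(T-1)N$, define the \emph{excess}
\[
e_j=x_j+x_{j+1}+\dots+x_{j+2N-1}-k.
\]
The demand of $g_{j+N}$, together with~\eqref{eq:guard}, shows that
\begin{equation}\label{eq:excess}
e_j\ge0,\quad\text{and if $e_j=0$ then neither $g_j$ nor $g_{j+N}$ is chosen.}
\end{equation}
Put $E_t=\sum_{p=0}^n e_{tN+p}$ for $0\le t\le T-2$. Each chosen vertex is counted in at most $2N$ of the sums defining the $e_j$, so
\begin{equation}\label{eq:total}
2N|D|\ge kN(T-1)+\sum_{t=0}^{T-2}E_t.
\end{equation}
It remains to bound the total excess from below.

The \emph{probes} of a phase starting at layer $z$ are the $2N+2$ layers $z+4,z+8,\dots,z+8N+8$. A probe $t$ is \emph{quiet} if $E_{t-1}=E_t=E_{t+1}=0$. The triples $\{t-1,t,t+1\}$ of different probes are disjoint, so each probe that is not quiet accounts for its own unit of excess. Define the \emph{load} of column $p$ at $t$ as $\ell_t(p)=x_{tN+p}+x_{(t+1)N+p}$.

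\begin{lemma}\label{lem:quiet}
Let $t$ be a quiet probe of a phase with column set $A$. For every column $p$, the pair $(x_{tN+p},x_{(t+1)N+p})$ is $(0,0)$, $(a,a)$ or $(a+1,a)$. The last pair occurs at least once, and only in columns of $A$. If $A=\{0\}$, then exactly $m$ columns of $[n]$ have the pair $(a,a)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:excess}, no guard in layer $t$ or $t+1$ is chosen. Let $j=tN+p$, and note that $e_{j-N}=e_{j+1}=0$. If $C_j$ has a chosen vertex, then its demand and~\eqref{eq:cell} give $(k+e_{j-N})+x_{j+N}\ge k+a$, so $x_{j+N}\ge a$. If $C_{j+N}$ has a chosen vertex, then likewise $x_j+(k+e_{j+1})\ge k+a$, so $x_j\ge a$. Hence $x_j$ and $x_{j+N}$ are both zero or both at least $a$.

Layer $t$ is marked by this phase and layer $t+1$ is unmarked. The sizes of the cells thus leave only the three stated pairs, and allow $(a+1,a)$ only for $p\in A$. The loads add up to $k+e_{tN}=k$, which is odd, so this pair must occur. If $A=\{0\}$, the loads of the columns in $[n]$ add up to $k-(2a+1)=2am$.
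\end{proof}

For $0\le r\le R$, call $r$ \emph{good} if phase $2r$ has a quiet probe. In that case let $t_r$ be such a probe, and let $H_r$ be the set of the $m$ columns of $[n]$ with positive load at $t_r$. If $r$ is not good, let $t_r=z_r+4N+6$; then the triples of $N+1$ probes of phase $2r$ lie on each side of $t_r$. For $r\in[R]$, put
\[
X_r=\sum_{t_{r-1}\le t<t_r}E_t.
\]
We now show that parity forces an excess of $N$ between consecutive even phases, and that any change of columns or failed test costs more.

\begin{lemma}\label{lem:round}
For every $r\in[R]$ we have $X_r\ge N$. If $X_r=N$, then $r-1$ and $r$ are good, $H_{r-1}=H_r$, and $H_r\cap S_r\ne\emptyset$.
\end{lemma}

\begin{proof}
If $r-1$ or $r$ is not good, or if phase $2r-1$ has no quiet probe, then the range summed in $X_r$ contains the triples of at least $N+1$ probes that are not quiet. In that case $X_r\ge N+1$. So assume that $r-1$ and $r$ are good and that phase $2r-1$ has a quiet probe $t^*$.

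Let $Y_j=x_0+\dots+x_{j-1}$ and $U_j=Y_j+Y_{j+N}$. Then
\[
U_{j+N}-U_j=k+e_j\qquad\text{and}\qquad U_{j+1}-U_j=x_j+x_{j+N}.
\]
For quiet probes $t<t'$ and $0\le p\le N$, put $\sigma_p(t,t')=\sum_{t\le s<t'}e_{sN+p}$. As $e_{tN}=e_{t'N}=0$, we have $\sigma_N(t,t')=\sigma_0(t,t')$. Telescoping the first identity and then using the second gives
\begin{align}
\sigma_p(t,t')&=U_{t'N+p}-U_{tN+p}-k(t'-t) &&(0\le p\le N),\label{eq:sigma}\\
\ell_{t'}(p)-\ell_t(p)&=\sigma_{p+1}(t,t')-\sigma_p(t,t') &&(0\le p\le n).\label{eq:load}
\end{align}

Modulo $2$, the number $U_j$ equals $x_j+\dots+x_{j+N-1}$. Take $j=tN+p$ with $t\in\{t_{r-1},t_r\}$. By Lemma~\ref{lem:quiet}, this sum of $N$ terms is $a(m+1)+1$ for $p=0$ and $a(m+1)$ for $p\in[n]$. In particular, it is the same for the two values of $t$. On the other hand, $t_r-t_{r-1}$ is odd, because $z_r-z_{r-1}=2P+3$, and $k$ is odd. By~\eqref{eq:sigma}, each $\sigma_p(t_{r-1},t_r)$ with $0\le p\le n$ is odd. These $N$ numbers are non-negative and their sum is $X_r$. Hence $X_r\ge N$.

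Suppose that $X_r=N$. Then $\sigma_p(t_{r-1},t_r)=1$ for all $p$. By~\eqref{eq:load}, the loads at $t_{r-1}$ and $t_r$ agree, so $H_{r-1}=H_r$. Moreover, each partial sum $\sigma_p(t_{r-1},t^*)$ is $0$ or $1$. By~\eqref{eq:load} again, the load of any column at $t^*$ differs by at most one from its load at $t_{r-1}$. Lemma~\ref{lem:quiet} gives a column $p\in S_r$ of load $2a+1$ at $t^*$. Its load at $t_{r-1}$ is at least $2a$, so $p\in H_{r-1}=H_r$.
\end{proof}

\begin{lemma}\label{lem:no2}
If the instance is not positive, then $|D|>b_2$.
\end{lemma}

\begin{proof}
If $X_r=N$ for all $q$ indices $r$ in one copy of the list, then by Lemma~\ref{lem:round} the corresponding sets $H_r$ coincide and form a hitting set of size $m$. So each copy contains an index with $X_r\ge N+1$, and $\sum_r X_r\ge RN+R/q$. By~\eqref{eq:total} and the choice of $R$,
\[
|D|\ge\frac{k(T-1)+R}2+\frac R{2Nq}=\frac{k(T-1)+R}2+4N(a+1).
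\]
Since $k<N(a+1)$ and $N(a+1)\ge10$, we also have
\[
b_2=\frac{k(T-1)+R}2+k+2N(a+1)+\frac52<\frac{k(T-1)+R}2+4N(a+1).\qedhere
\]
\end{proof}

For fixed $d$ we have $k=2(d+1)(m+1)+1=O(m)$. Thus Lemmas~\ref{lem:yes2} and~\ref{lem:no2} complete the proof of Theorem~\ref{thm:main}.

\section{Bounded-degree vertex deletion}\label{s:bdd}

The problem \textsc{Bounded-Degree Vertex Deletion} receives a graph $G$ and integers $\Delta$ and $b$, and asks for a set $D$ of at most $b$ vertices such that $G-D$ has maximum degree at most $\Delta$. For fixed $\Delta$, it is polynomial on interval graphs by the general results of~\cite{BV,BTV}. It resembles $k$-domination, except that an unchosen vertex $v$ needs $\deg(v)-\Delta$ chosen neighbours. The demands are now tied to the sizes of the cells, so we prescribe the demands first and then solve for the sizes.

\begin{theorem}\label{thm:bdd}
\textsc{Bounded-Degree Vertex Deletion} is NP-complete on unit interval graphs.
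\end{theorem}

\begin{proof}
Membership in NP is clear. Given an instance of \textsc{Hitting Set}, take $R$ as in Lemma~\ref{lem:repeat} and put
\[
N=3n+R+1,\qquad Q=2N+1,\qquad T=R(n+2)+1,\qquad b=(T+1)m+TR.
\]
The graph has cells at the positions $1,\dots,(T+2)Q$, and two vertices are adjacent when their positions differ by at most $N$. Position $tQ+c$, with $0\le c<Q$, has \emph{period} $t$ and \emph{column} $c$. The columns $3i-1$, $i\in[n]$, are called \emph{light}. For $0\le j\le(T+1)Q$, the window $W_j$ is the union of the cells at $j+1,\dots,j+Q$. It is the closed neighbourhood of each vertex in its \emph{central cell}, at position $j+N+1$.

\emph{Demands.}
For $r\in[R]$, let $\beta_r=3n+R+1-r$ and define columns $c_r(0),\dots,c_r(T)$ as follows. The sequence equals $\beta_r$ up to time $(r-1)(n+2)+1$. It then takes each of the values $N+3i-1$, $i\in S_r$, once and in increasing order. After that it equals $N+\beta_r$. Thus $c_r$ is non-decreasing, with values between $3n+1$ and $2N-1$. It reaches its final value by time $r(n+2)$, before $c_{r+1}$ starts to move. It follows that
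\begin{equation}\label{eq:apart}
c_{r'}(t+1)<c_r(t)\qquad\text{whenever }r<r'\text{ and }0\le t<T.
\end{equation}
Give $W_j$ the demand $\delta_j=0$, except in the following cases:
\begin{itemize}
\item for $0\le i\le n$ and $t\in[T]$, the \emph{element window} $W_{tQ+3i}$ has demand $m+R$;
\item for $r\in[R]$ and $0\le t\le T$, the \emph{$t$-th window of $r$}, namely $W_{tQ+c_r(t)}$, has demand $m+R-r+1$ if $t=0$, demand $m+r$ if $t=T$, and demand $m+R$ otherwise.
\end{itemize}
The windows of a fixed $r$ are disjoint, and their demands add up to $b+1$. A window of positive demand has its central cell in a light column exactly when it is the $t$-th window of some $r$ and $c_r(t)=N+3i-1$ with $i\in S_r$. Its central cell is then at position $(t+1)Q+3i-1$.

\emph{Sizes.}
For $j\in[Q]$, let the cell at $j$ have size $\mu_j=1$ if its column is light, and $\mu_j=b+1+\sum_h\delta_h$ otherwise. Define the remaining sizes by
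\[
\mu_{j+Q}=\mu_j+\delta_j-\delta_{j-1}.
\]
If $j$ is in a light column, then $\delta_j=\delta_{j-1}=0$. So every cell in a light column has one vertex, while every other cell has more than $b$ vertices. All sizes are polynomial. As $\delta_0=0$, we have $|W_j|=|W_0|+\delta_j$ for all $j$.

Put $\Delta=|W_0|-1$. A vertex that lies in no central cell has its closed neighbourhood inside the first or the last window, both of demand zero, so its degree is at most $\Delta$. Hence $G-D$ has maximum degree at most $\Delta$ if and only if, for every $j$,
\begin{equation}\label{eq:bdd}
|D\cap W_j|\ge\delta_j\quad\text{or the central cell of $W_j$ is contained in $D$.}
\end{equation}

\emph{From a hitting set to a solution.}
Let $H$ be a hitting set of size $m$. For each $r$, pick $i_r\in H\cap S_r$ and let $t_r$ satisfy $c_r(t_r)=N+3i_r-1$. Choose the vertices in the columns $3i-1$, $i\in H$, in each of the periods $1,\dots,T+1$. For each $r$ and each period $t\in[T]$, also choose one vertex, said to \emph{belong to $r$}. Take it in column $c_r(t-1)$ if $t\le t_r$, and in column $c_r(t)+1$ if $t>t_r$. We have chosen $b$ vertices, and each element window contains $m+R$ of them.

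The $t$-th window of $r$ contains the $m$ chosen vertices in the light columns of period $t+1$. By~\eqref{eq:apart}, it contains a vertex belonging to each $r'<r$ when $t\ge1$, and a vertex belonging to each $r'>r$ when $t<T$. It contains a vertex belonging to $r$ when $t\ne t_r$. Its demand is therefore met for $t\ne t_r$. For $t=t_r$, its central cell is a single chosen vertex. Thus~\eqref{eq:bdd} holds.

\emph{From a solution to a hitting set.}
Let $D$ satisfy~\eqref{eq:bdd} with $|D|\le b$. Only cells in light columns can be contained in $D$, so all element windows meet their demands. For $1\le t\le T+1$, let $y_i(t)$ be the number of chosen vertices at positions up to and including $tQ+3i$, minus $(t-1)(m+R)$. Then $y_i(t)$ is non-decreasing in both $i$ and $t$, and it lies between $0$ and $b-T(m+R)=m$.

For each $r$, some window of $r$, say the $t_r$-th, misses its demand. By~\eqref{eq:bdd} its central cell is chosen, and hence lies at $(t_r+1)Q+3i-1$ for some $i\in S_r$. So $y_i(t_r+1)>y_{i-1}(t_r+1)$. The times $t_r$ increase with $r$, and Lemma~\ref{lem:repeat} shows that the instance is positive.
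\end{proof}

We close with two questions. In the proof of Theorem~\ref{thm:bdd}, the bound $\Delta$ grows with the whole instance, so the proof does not decide whether that problem is fixed-parameter tractable in $\Delta$ on interval graphs. For $k$-domination and total $k$-domination, Theorem~\ref{thm:main} shows that under ETH the exponent must be linear in $k$, but it does not determine the best constant, which is at most $3$ on unit interval graphs~\cite{CHLLM}.

\end{document}
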